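\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{coro}{Corollary}

\newcommand{\HD}{\mathsf{HD}}
\newcommand{\DISJ}{\mathsf{DISJ}}
\newcommand{\srank}{\operatorname{rank}_{\pm}}
\newcommand{\zrank}{\operatorname{rank}_{0}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\cT}{\mathcal{T}}

\title{The Sign-Rank of $k$-Hamming Distance is Exponential in $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sign-rank of a Boolean matrix is the smallest dimension in which its entries can be read off as signs of inner products. Its support rank is the smallest dimension in which they can be read off by testing inner products for zero. A basic test case for both is the $k$-Hamming distance matrix, which records whether two $n$-bit strings differ in at least $k$ positions. G\"o\"os, Harms, Imbach and Sokolov showed that its sign-rank is $2^{O(k)}$ for every $n$, and left open whether a bound polynomial in $k$ is possible.

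We show that it is not. For large $n$ the sign-rank is $\Omega(2^k/\sqrt{k})$, and for every $n$ it is at most $3^k$. We also show that the support rank, which was known to lie between $2^k$ and $4^k$, is exactly $2^k$. Finally, we determine the sign-rank of disjointness of $a$-sets and $b$-sets in a large universe within a factor of two: it lies between $\binom{a+b}{a}$ and $2\binom{a+b}{a}-1$. The upper bounds adapt an idea from one-bit compressed sensing, which is to exclude cancellation in an inner product by bounding the roots of a polynomial.
\end{abstract}

\section{Introduction}

Suppose that each row and each column of a Boolean matrix is to be assigned a vector in $\mathbb{R}^N$, so that every entry is determined by the sign of the corresponding inner product. The least possible $N$ is the \emph{sign-rank} of the matrix. In learning theory it is the number of features needed to turn a concept class into a class of halfspaces. In communication complexity its logarithm equals the cost of private-coin unbounded-error protocols, up to an additive constant~\cite{PS86}.

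A second measure of such an assignment is its \emph{margin}, the smallest absolute value of an inner product when all vectors have unit length. By random projection, an $L\times L$ matrix with margin $\gamma$ has sign-rank $O(\gamma^{-2}\log L)$. Linial, Mendelson, Schechtman and Shraibman~\cite{LMSS07} asked whether the dependence on $L$ is necessary. For partial matrices it is, as Hatami, Hosseini and Meng showed by a topological argument~\cite{HHM23}.

For total matrices the main test case has been the \emph{$k$-Hamming distance} matrix, which records whether the difference of two $n$-bit strings is sparse. Its margin is bounded below in terms of $k$ alone, and its sign-rank was conjectured to grow with $n$~\cite{HHPTZ22,HHM23}. G\"o\"os, Harms, Imbach and Sokolov~\cite{GHIS25} refuted this conjecture by proving an upper bound of $2^{O(k)}$.

How does the sign-rank depend on $k$? The VC dimension gives a lower bound of $\Omega(k)$, so an exponential gap was left open in~\cite{GHIS25}. To our knowledge no superpolynomial lower bound was known. In this paper we prove that the growth is exponential, with a base between $2$ and $3$.

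\subsection{Key difference between zeros and signs, and technical motivation}

The upper bound of~\cite{GHIS25} passes through \emph{support rank}, where an entry is determined by whether an inner product is zero. For support rank an exponential lower bound is immediate. Two $k$-bit strings are at distance $k$ only if they are complementary, so every representation contains a nonsingular diagonal submatrix of order $2^k$.

This argument says nothing about signs. A matrix with positive diagonal and negative off-diagonal entries can have rank $3$, whatever its order. Indeed, the sign-rank of testing whether two $n$-bit strings are at distance at least $k$ is $O(n)$, so an exponential lower bound must use strings that are far longer than $k$. The VC dimension and Forster's bound~\cite{Forster02} cannot help, since both are at most polynomial in the inverse margin (see~\cite{HHPTZ22}).

Our upper bounds use a technique of Mazumdar and Pal~\cite{MP21} for one-bit compressed sensing. There, a measurement may be zero because it misses the support of the signal, or because of cancellation. They take the entries of the measurement vector to be powers of one number, which makes the inner product the value of a polynomial. Cancellation is then excluded in one of two ways: a sparse polynomial has few positive roots, and it has no root where one term dominates the others (Cauchy's bound).

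For Hamming distance, cancellation is the obstacle in both directions. An upper bound needs an inner product that vanishes on close pairs and never vanishes by accident. A lower bound needs many columns of which no linear combination cancels.

\subsection{Notations}

We write $[n]=\{1,\dots,n\}$, and $\binom{[n]}{a}$ for the family of $a$-element subsets of $[n]$. The number of non-zero entries of a vector $z$ is $\|z\|_0$, and $\sign(z)\in\{-1,0,1\}^n$ is the vector of signs of its entries. The $i$th standard basis vector is $e_i$. If $W$ is a set of integers, $W[j]$ is its $j$th smallest element. All ranks are over $\mathbb{R}$.

\subsection{Formal Problem Statement}

\begin{defn}[sign-rank]
A real matrix $A$ \emph{sign-represents} a Boolean matrix $\mathsf{M}$ if $A(x,y)>0$ whenever $\mathsf{M}(x,y)=1$ and $A(x,y)<0$ whenever $\mathsf{M}(x,y)=0$. The \emph{sign-rank} $\srank(\mathsf{M})$ is the least rank of such a matrix.
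\end{defn}

\begin{defn}[support rank]
The \emph{support rank} $\zrank(\mathsf{M})$ is the least rank of a real matrix $A$ such that $A(x,y)\neq 0$ if and only if $\mathsf{M}(x,y)=1$.
\end{defn}

\begin{defn}[Hamming distance and sparse disjointness]
For $x,y\in\{0,1\}^n$, let $\HD^n_{\ge k}(x,y)=1$ if and only if $\|x-y\|_0\ge k$, and let $\HD^n_{=k}(x,y)=1$ if and only if $\|x-y\|_0=k$. For $X\in\binom{[n]}{a}$ and $Y\in\binom{[n]}{b}$, let $\DISJ^n_{a,b}(X,Y)=1$ if and only if $X\cap Y=\emptyset$.
\end{defn}

Both versions of Hamming distance appear in the literature, and we treat both. Each of these ranks is nondecreasing in $n$. The problem is to find its value when $n$ is large compared with the other parameters.

\begin{prop}\label{prop:compare}
The matrix $\DISJ^n_{a,b}$ is a submatrix of $\HD^n_{\ge k}$ if $a+b=k+1$, and of $\HD^n_{=k}$ if $a+b=k$.
\end{prop}

\begin{proof}
The indicator vectors of $X$ and $Y$ are at distance $a+b-2|X\cap Y|$. This equals $a+b$ if the sets are disjoint, and is at most $a+b-2$ otherwise.
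\end{proof}

\subsection{Our Results}

Table~\ref{table:results} compares our bounds with the earlier ones.

\paragraph{Sign-rank of Hamming distance.}
Our main result is that, for every $k\ge1$ and all sufficiently large $n$,
\[
\binom{k+1}{\lfloor (k+1)/2\rfloor}\ \le\ \srank(\HD^n_{\ge k})\ \le\ 3^k
\]
(Corollary~\ref{cor:hd} and Theorem~\ref{thm:sign}). Similar bounds hold for $\HD^n_{=k}$. Thus the sign-rank is $2^{\Theta(k)}$, and the unbounded-error communication complexity is $\Theta(k)$. The upper bound holds for every $n$; the argument of~\cite{GHIS25} gives about $16^k$. We do not determine the base of the exponential.

\paragraph{Support rank of Hamming distance.}
Here the answer is exact: $\zrank(\HD^n_{\ge k})=2^k$ for all $n\ge k$ (Theorem~\ref{thm:support}). So strings of arbitrary length need no more dimensions than strings of length $k$.

\paragraph{Sign-rank of sparse disjointness.}
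For large $n$, the sign-rank of $\DISJ^n_{a,b}$ is at least $\binom{a+b}{a}$ and at most $2\binom{a+b}{a}-1$ (Theorems~\ref{thm:lower} and~\ref{thm:disj}). The support rank of this matrix is $\binom{a+b}{a}$, which is the content of Lov\'asz's proof~\cite{Lovasz77} of Bollob\'as' two families theorem. Our lower bound says that replacing its zeros by negative numbers saves nothing. It follows that there are total matrices with margin $\gamma$ and sign-rank $2^{(1-o(1))/\gamma}$ (Corollary~\ref{cor:margin}).

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
Quantity & Earlier bounds & Lower bound & Upper bound\\
\hline\hline
$\srank(\HD^n_{\ge k})$ & $\Omega(k)$ and $2^{O(k)}$ \cite{GHIS25} & $\Omega(2^k/\sqrt{k})$ & $3^k$\\
$\srank(\HD^n_{=k})$ & $\Omega(k)$ and $2^{O(k)}$ \cite{GHIS25} & $\Omega(2^k/\sqrt{k})$ & $3^{k+1}$\\
$\zrank(\HD^n_{\ge k})$ & $2^k$ and $4^k$ \cite{GHIS25} & $2^k$ \cite{GHIS25} & $2^k$\\
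$\srank(\DISJ^n_{k,k})$ & $\Omega(k)$ and $2^{O(k)}$ & $\binom{2k}{k}$ & $2\binom{2k}{k}-1$\\
\hline
\end{tabular}
\caption{\label{table:results}Bounds for $n$ large in terms of $k$. In the last two columns, entries without a citation are new.}
\end{table}

\subsection{Main Technical Contribution}

For the upper bounds we attach to $z=x-y$ a polynomial $P_z$ of degree $\|z\|_0$. The quotient $P_z(t)/P_z(-t)$ is a function of $x$ divided by the same function of $y$, so each of its values is a matrix of rank one. As in~\cite{MP21}, we evaluate at several points, chosen through Cauchy's bound so that a zero outcome has only one possible cause. It turns out that $k$ values decide whether $\deg P_z<k$, and that the test is a determinant which is affine in each value. The determinant has $2^k$ terms and its square has $3^k$.

Testing distance by a determinant, and squaring to pass from support rank to sign-rank, are ideas from~\cite{GHIS25}. Taking a quotient to cancel the common part of two sets comes from set reconciliation~\cite{MTZ03}. The pair $P(t),P(-t)$ appears in Berlekamp's decoder for negacyclic codes~\cite{Berlekamp68}.

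For the lower bound we show that the geometric progressions which~\cite{MP21} builds into its measurements occur in \emph{every} low-rank sign representation of disjointness. Fix one set $Y$ for each of the $\binom{a+b}{a}$ ways in which $Y$ can interleave with $X$. We prove that, on a suitable grid of rows, these columns grow relative to one another like distinct monomials evaluated at powers of a large number. The key step (Lemma~\ref{lem:cross}) is that the growth rate has to increase whenever an element of $Y$ passes an element of $X$, because the entry is negative when they coincide. A linear combination of the columns then behaves like a sparse polynomial. At each root two of its terms must be comparable, so it has few roots and cannot vanish on the whole grid. The use of Ramsey's theorem to reach rapidly growing sequences is familiar from discrete geometry; see for example~\cite{BM14}.

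\paragraph{Organization.}
Section~\ref{sec:tools} proves two lemmas on roots and two lemmas of Ramsey type. Section~\ref{sec:main} gives the upper bounds, first for support rank and then for sign-rank, followed by the lower bounds. Section~\ref{sec:open} lists what remains open.

\section{Polynomial and Combinatorial Tools}\label{sec:tools}

We begin with a choice of evaluation points that works at once for all integer polynomials of bounded size. It combines Cauchy's bound with Kronecker substitution.

\begin{lemma}[evaluation points]\label{lem:points}
Let $G_0,\dots,G_{k-1}\in\mathbb{Z}[t]$ have degree less than $D$, and suppose that the absolute values of the coefficients of each $G_l$ sum to at most $H$. Let $B\ge k!\,H^k+1$ and $t_j=B^{-D^{j-1}}$ for $j\in[k]$. Then the $k\times k$ matrix $(G_l(t_j))_{j,l}$ is nonsingular if and only if $G_0,\dots,G_{k-1}$ are linearly independent.
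\end{lemma}

\begin{proof}
A dependence among the polynomials is also a dependence among the columns. Suppose that they are independent. Then the vectors $(G_0(t),\dots,G_{k-1}(t))$, $t\in\mathbb{R}$, span $\mathbb{R}^k$, so $\det(G_l(T_j))$ is a non-zero polynomial in $T_1,\dots,T_k$. It has degree less than $D$ in each variable, and its coefficients are integers of absolute value at most $k!\,H^k\le B-1$.

The substitution $T_j=T^{D^{j-1}}$ sends distinct monomials to distinct powers of $T$, so it gives a non-zero polynomial in $T$ with the same coefficients. Divide it by the lowest power of $T$ that occurs, and put $T=1/B$. The constant term has absolute value at least $1$, while the other terms contribute less than $(B-1)\sum_{i\ge1}B^{-i}=1$.
\end{proof}

The next definition isolates the property of monomials that we will find inside an arbitrary sign representation. For $a,b\ge1$, let $\cT_{a,b}$ be the set of integer vectors $\tau$ with $0\le\tau_1\le\dots\le\tau_a\le b$. It has $\binom{a+b}{a}$ elements.

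\begin{defn}[steep family]\label{def:steep}
Let $C\ge1$. Positive functions $f_\tau$ on $[m]^a$, indexed by $\tau\in\cT_{a,b}$, form a \emph{$C$-steep family} if
\begin{equation}\label{eq:steep}
\frac{f_{\tau+e_i}(v)}{f_\tau(v)}\ >\ C\,\frac{f_{\tau+e_i}(u)}{f_\tau(u)}
\end{equation}
whenever $\tau,\tau+e_i\in\cT_{a,b}$ and $u,v\in[m]^a$ satisfy $u_i<v_i$.
\end{defn}

Nothing is assumed about the other coordinates of $u$ and $v$. The model example is $f_\tau(u)=\prod_i(B^{u_i})^{\tau_i}$ with $B>C$.

\begin{lemma}[few roots]\label{lem:roots}
Let $M=\binom{a+b}{a}$, and let $(f_\tau)$ be an $M^2$-steep family. If the real numbers $c_\tau$ are not all zero, then $\sum_\tau c_\tau f_\tau$ vanishes on at most $\binom M2\,a\,m^{a-1}$ points of $[m]^a$. In particular, the functions $f_\tau$ are linearly independent when $m\ge aM^2$.
\end{lemma}

\begin{proof}
Say that two distinct indices $\sigma,\tau$ are \emph{tied} at $u$ if $c_\sigma c_\tau\ne0$ and
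\[
\frac1M\ \le\ \frac{|c_\tau|f_\tau(u)}{|c_\sigma|f_\sigma(u)}\ \le\ M .
\]
At a root, the term of largest absolute value is non-zero and is cancelled by the other $M-1$ terms. Hence some pair is tied at every root. It suffices to show that a fixed pair $\sigma,\tau$ is tied on at most $a\,m^{a-1}$ points.

Let $w=\sign(\tau-\sigma)$, and let $\m{}$\unskip$\mu$ be the coordinatewise minimum of $\sigma$ and $\tau$, which lies in $\cT_{a,b}$. We can go from $\mu$ to $\tau$ inside $\cT_{a,b}$ by repeatedly adding $1$ to the last coordinate that is still too small. These steps use only coordinates with $w_i=1$. In the same way we go from $\mu$ to $\sigma$ using only coordinates with $w_i=-1$. At least one of the two paths has a step.

Let $u$ and $v=u+\lambda w$ be grid points, where $\lambda$ is a positive integer. By~\eqref{eq:steep}, when $u$ is replaced by $v$, the ratio belonging to each step of the first path grows by a factor greater than $M^2$. The ratio belonging to each step of the second path shrinks by such a factor. Multiplying along the paths gives
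\[
\frac{f_\tau(v)}{f_\sigma(v)}\ >\ M^2\,\frac{f_\tau(u)}{f_\sigma(u)} .
\]
So the pair is tied on at most one grid point of each line with direction $w$. The first grid point $u$ of such a line satisfies $u-w\notin[m]^a$, and at most $a\,m^{a-1}$ points have this property.
\end{proof}

The following lemma will be the source of steepness.

\begin{lemma}[crossing the diagonal]\label{lem:cross}
For every integer $N\ge1$ and every $C\ge1$ there is an integer $m_0(N,C)$ with the following property. Let $U$ be a real square matrix of order at least $m_0(N,C)$ and rank at most $N$, with negative diagonal entries and positive off-diagonal entries. Then there are indices $p<q<r<s$ such that
\begin{equation}\label{eq:cross}
U_{rp}\,U_{qs}\ >\ C\,U_{rs}\,U_{qp}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $C\ge(N+1)!$. Put
\[
\epsilon=\frac1{C+2},\qquad h=2\big\lceil(1+4/\epsilon)^N\big\rceil+2\ \ge\ 2N+2 .
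\]
Color a quadruple $p<q<r<s$ red if $U_{pr}U_{qs}>C\,U_{ps}U_{qr}$, and blue otherwise. By Ramsey's theorem, if $m_0$ is large enough then there are $h$ indices all of whose quadruples have the same color. Restrict $U$ to these indices and rename them $1,\dots,h$ in increasing order.

Suppose that the color is red. Consider the submatrix with rows $1,\dots,N+1$ and columns $N+2,\dots,2N+2$, whose entries are positive. In the expansion of its determinant, exchanging an inverted pair of a permutation multiplies the absolute value of the term by more than $C$. So the diagonal term exceeds each other term by a factor greater than $(N+1)!$, and the determinant is non-zero. This contradicts the bound on the rank. Hence the color is blue.

Now assume that~\eqref{eq:cross} never holds. For $j\in[h-1]$ define $v_j\in\mathbb{R}^{h-1}$ by
\[
v_j(i)=\lambda_j\,\frac{U_{ij}}{U_{ih}}\qquad(i\in[h-1]),
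\]
where $\lambda_j>0$ is chosen so that $\|v_j\|_\infty=1$. The only negative entry of $v_j$ is $v_j(j)$. Taking $s=h$ in the blue inequality and in the negation of~\eqref{eq:cross}, we get
\begin{equation}\label{eq:monotone}
v_r(p)\le C\,v_r(q)\quad\text{and}\quad v_p(r)\le C\,v_p(q)\qquad\text{for all }p<q<r<h .
\end{equation}
In words, a column cannot grow by more than a factor $C$ as we move away from the diagonal.

The vectors $v_j$ lie in a subspace of dimension at most $N$. By the usual volume comparison, the unit ball of this subspace in the norm $\|\cdot\|_\infty$ is covered by at most $(1+4/\epsilon)^N$ balls of radius $\epsilon/2$. By the choice of $h$, there are indices $i<j<l$ such that $v_i$ and $v_l$ are both within $\epsilon$ of $v_j$. Since $v_j(j)<0$, the positive numbers $v_i(j)$ and $v_l(j)$ are at most $\epsilon$. Then~\eqref{eq:monotone} gives
\[
0<v_l(t)\le C\epsilon\quad\text{for }t\le j,\qquad\qquad 0<v_i(t)\le C\epsilon\quad\text{for }t\ge j .
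\]
Therefore $\|v_j\|_\infty\le(C+1)\epsilon<1$, a contradiction.
\end{proof}

Finally, we need to transfer an inequality from one configuration of sets to all similar configurations. Consider quadruples $(X,X',Y,Y')$ of sets of integers with $|X|=|X'|=a$ and $|Y|=|Y'|=b$. Two quadruples have the same \emph{pattern} if some increasing bijection between their unions maps each set of the first to the corresponding set of the second.

\begin{lemma}[homogeneous ground set]\label{lem:ramsey}
For all $a,b,n'$ there is an integer $n_0$ with the following property. For every $n\ge n_0$ and every property of quadruples in $[n]$, there is a set $V\subseteq[n]$ of size $n'$ within which the property depends only on the pattern.
\end{lemma}

\begin{proof}
For each $j\le2(a+b)$, color a $j$-element set by the list of patterns of those quadruples that have this set as their union and satisfy the property. The number of colors is bounded in terms of $a$ and $b$. Apply Ramsey's theorem for each $j$ in turn. A quadruple is determined by its union and its pattern, so the resulting set $V$ is as required.
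\end{proof}

\section{Representations and Results}\label{sec:main}

We treat support rank first, since the upper bound on the sign-rank of Hamming distance is built from the same determinant.

\subsection{Support Rank}

\begin{thm}\label{thm:support}
For all $n\ge k\ge1$ we have $\zrank(\HD^n_{\ge k})=2^k$.
\end{thm}

\begin{proof}
For the lower bound, due to~\cite{GHIS25}, restrict to strings that are zero outside the first $k$ positions. This gives a permutation matrix of order $2^k$.

For the upper bound, set
\[
D=n+k+1,\qquad H=2\,(n+1)!,\qquad B=(k+1)!\,H^{k+1}+1,\qquad t_j=B^{-D^{j-1}} .
\]
These values are large enough for the argument to apply also with $k+1$ in place of $k$, which we use in the next theorem. For $x\in\{0,1\}^n$ define
\[
R_x(t)=\prod_{s:\,x_s=1}\frac{1+st}{1-st},\qquad\text{and put}\qquad r_j=r_j(x,y)=\frac{R_x(t_j)}{R_y(t_j)} .
\]
Since $0<t_j<1/n$, every $R_x(t_j)$ is positive. Our representation is
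\begin{equation}\label{eq:F}
F_k(x,y)=\det\Big(t_j^{\,l}-(-t_j)^l\,r_j\Big)_{1\le j\le k,\ 0\le l\le k-1}.
\end{equation}
The determinant is linear in each row, so $F_k=\sum_{S\subseteq[k]}c_S\prod_{j\in S}r_j$ with constants $c_S$ that do not depend on $x$ or $y$. Each product is a function of $x$ times a function of $y$. Hence $F_k$ has rank at most $2^k$.

\paragraph{Correctness of the representation.}
Fix $x$ and $y$, let $z=x-y\in\{-1,0,1\}^n$, and let
\[
P(t)=\prod_{s=1}^n(1+z_s\,s\,t).
\]
Then $\deg P=\|z\|_0$ and $r_j=P(t_j)/P(-t_j)$. The roots of $P$ are non-zero and have distinct absolute values, so $P(t)$ and $P(-t)$ are coprime.

Multiply row $j$ of~\eqref{eq:F} by the non-zero number $P(-t_j)$. The result is the matrix $(G_l(t_j))$, where
\[
G_l(t)=t^lP(-t)-(-t)^lP(t).
\]
These integer polynomials have degree less than $D$, and the absolute values of the coefficients of each sum to at most $2\prod_s(1+s)=H$. By Lemma~\ref{lem:points}, $F_k(x,y)=0$ if and only if $G_0,\dots,G_{k-1}$ are linearly dependent. This means that some non-zero polynomial $Q$ of degree less than $k$ satisfies
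\[
Q(t)P(-t)=Q(-t)P(t).
\]
If $\|z\|_0<k$, we can take $Q=P$. Conversely, by coprimality any such $Q$ is divisible by $P$, which forces $\|z\|_0<k$. So $F_k(x,y)\ne0$ exactly when $\|x-y\|_0\ge k$.
\end{proof}

\subsection{Sign-Rank}

Squaring a matrix entry by entry may nearly square its rank. For the matrix $F_k$ the loss is smaller, because many of the products coincide.

\begin{thm}\label{thm:sign}
For all $n\ge k\ge1$ we have $\srank(\HD^n_{\ge k})\le3^k$ and $\srank(\HD^n_{=k})\le3^{k+1}$.
\end{thm}

\begin{proof}
In the notation of the previous proof, let $E_k=F_k^2/(r_1\cdots r_k)$, computed entry by entry. It is positive when $\|x-y\|_0\ge k$ and zero otherwise. It is a linear combination of the $3^k$ rank-one matrices $r_1^{\alpha_1}\cdots r_k^{\alpha_k}$ with $\alpha\in\{-1,0,1\}^k$, and one of these is the all-ones matrix. Let $\delta>0$ be smaller than every positive entry of $E_k$. Then $E_k-\delta$ has rank at most $3^k$ and sign-represents $\HD^n_{\ge k}$.

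For the second bound, form $E_{k+1}$ from the same points $t_1,\dots,t_k$ together with $t_{k+1}$. For a sufficiently large constant $\Lambda$, the matrix $E_k-\delta-\Lambda E_{k+1}$ sign-represents $\HD^n_{=k}$. It is a linear combination of the matrices $r_1^{\alpha_1}\cdots r_{k+1}^{\alpha_{k+1}}$ with $\alpha\in\{-1,0,1\}^{k+1}$.
\end{proof}

For sparse sets we can avoid squaring altogether, by using powers of a number that exceeds the dynamic range of the smaller representations. Related ways of combining sign representations appear in~\cite{HHPTZ22,GHIS25}.

\begin{thm}\label{thm:disj}
For all $a,b\ge0$ and $n\ge a+b$ we have $\srank(\DISJ^n_{a,b})\le2\binom{a+b}{a}-1$.
\end{thm}

\begin{proof}
We use induction on $a+b$. If $a=0$ or $b=0$, the all-ones matrix works. Otherwise let $A'$ and $A''$ be sign representations of least rank for $\DISJ^n_{a-1,b}$ and $\DISJ^n_{a,b-1}$. After scaling, all their entries have absolute value in $[1,\eta]$ for some $\eta\ge1$. Writing $p=\max X$ and $q=\max Y$, define
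\[
A(X,Y)=(5\eta)^{p-q}A'(X\setminus\{p\},Y)+(5\eta)^{q-p}A''(X,Y\setminus\{q\})-3\eta .
\]
Its rank is at most $\operatorname{rank}A'+\operatorname{rank}A''+1$, which is at most $2\binom{a+b}{a}-1$ by Pascal's rule.

\paragraph{Correctness of the representation.}
If $p=q$, then the sets intersect and $A(X,Y)\le-\eta$. If $p>q$, then $X\cap Y=(X\setminus\{p\})\cap Y$, so the first term has the required sign. Its absolute value is at least $5\eta$, while the other two terms have total absolute value at most $4\eta$. The case $p<q$ is symmetric.
\end{proof}

\subsection{Lower Bounds}

We now show that Theorem~\ref{thm:disj} is tight within a factor of two. The lower bounds for Hamming distance will follow by restriction.

\begin{thm}\label{thm:lower}
For all $a,b\ge1$ there is an integer $n_0$ such that $\srank(\DISJ^n_{a,b})\ge\binom{a+b}{a}$ for every $n\ge n_0$.
\end{thm}

\begin{proof}
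Put
\[
M=\binom{a+b}{a},\qquad C=M^2,\qquad m=\max\{m_0(M,C),\,aM^2\},\qquad n'=am+(a+1)b,
\]
and let $n_0$ be given by Lemma~\ref{lem:ramsey}. Suppose that $n\ge n_0$ and that a matrix $A$ of rank less than $M$ sign-represents $\DISJ^n_{a,b}$. By Lemma~\ref{lem:ramsey} there is a set $V$ of size $n'$ such that, for quadruples of subsets of $V$, the truth of
\begin{equation}\label{eq:property}
A(X',Y')\,A(X,Y)\ >\ C\,A(X',Y)\,A(X,Y')
\end{equation}
depends only on the pattern of $(X,X',Y,Y')$.

\paragraph{Choice of rows and columns.}
Split $V$ into consecutive blocks
\[
I_0<W_1<I_1<W_2<\dots<W_a<I_a,
\]
where each \emph{window} $W_i$ has $m$ elements and each \emph{gap} $I_i$ has $b$ elements. For $u\in[m]^a$ and $\tau\in\cT_{a,b}$ let
\[
X_u=\{W_1[u_1],\dots,W_a[u_a]\},\qquad
Y_\tau=\{I_{g(\tau,j)}[j]:j\in[b]\},\quad\text{where } g(\tau,j)=|\{i:\tau_i<j\}| .
\]
Since $g(\tau,j)$ is nondecreasing in $j$, the element $I_{g(\tau,j)}[j]$ is the $j$th smallest element of $Y_\tau$. Exactly $\tau_i$ elements of $Y_\tau$ lie below $W_i$. The sets $X_u$ lie in the windows and the sets $Y_\tau$ lie in the gaps, so the functions
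\[
f_\tau(u)=A(X_u,Y_\tau)
\]
are positive. We will show that they form a $C$-steep family. Lemma~\ref{lem:roots} then gives $M$ linearly independent columns of $A$, a contradiction.

\paragraph{Steepness of the columns.}
Fix $\tau,\tau+e_i\in\cT_{a,b}$ and $u,v\in[m]^a$ with $u_i<v_i$. Inequality~\eqref{eq:steep} is precisely~\eqref{eq:property} for the quadruple
\begin{equation}\label{eq:target}
(X_u,\ X_v,\ Y_\tau,\ Y_{\tau+e_i}).
\end{equation}
It is therefore enough to find one quadruple in $V$ that has this pattern and satisfies~\eqref{eq:property}.

Let $j=\tau_i+1$. Since both $\tau$ and $\tau+e_i$ are nondecreasing, we have $g(\tau,j)=i$ and $g(\tau+e_i,j)=i-1$. Also $g(\tau,j')=g(\tau+e_i,j')$ for all $j'\ne j$. Hence
\[
Y_\tau=Z\cup\{I_i[j]\},\qquad Y_{\tau+e_i}=Z\cup\{I_{i-1}[j]\}
\]
for a set $Z$ of $b-1$ elements of the gaps. In both sets the displayed element is the $j$th smallest, so no element of $Z$ lies between $I_{i-1}[j]$ and $I_i[j]$.

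We now slide this element through the window $W_i$. For $t\in[m]$ let $Y^{(t)}=Z\cup\{W_i[t]\}$, and let $X^{(t)}=X_{w(t)}$, where $w(t)\in[m]^a$ is given by
\[
w(t)_h=\begin{cases}
t & \text{if } u_h<v_h,\\
1 & \text{if } u_h=v_h,\\
m+1-t & \text{if } u_h>v_h.
\end{cases}
\]
In particular $w(t)_i=t$, so $X^{(t)}$ meets $Y^{(t')}$ if and only if $t=t'$. The $m\times m$ matrix $U_{tt'}=A(X^{(t)},Y^{(t')})$ thus has negative diagonal entries, positive off-diagonal entries, and rank at most $M$. Lemma~\ref{lem:cross} gives indices $p<q<r<s$ satisfying~\eqref{eq:cross}. This is inequality~\eqref{eq:property} for the quadruple
\begin{equation}\label{eq:found}
(X^{(q)},\ X^{(r)},\ Y^{(s)},\ Y^{(p)}).
\end{equation}

It remains to compare the patterns of~\eqref{eq:target} and~\eqref{eq:found}. Write $(X,X',Y,Y')$ for either of them. In both cases $Y\cap Y'=Z$. In each window $W_h$, the element of $X$ compares with the element of $X'$ as $u_h$ compares with $v_h$; for~\eqref{eq:found} this holds because $q<r$. Finally, exactly four elements of the union lie in the closed interval from $I_{i-1}[j]$ to $I_i[j]$. In increasing order they belong to $Y'$, $X$, $X'$ and $Y$, in both cases. So the two patterns agree, and~\eqref{eq:steep} follows.
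\end{proof}

\begin{coro}\label{cor:hd}
For every $k\ge1$ and all sufficiently large $n$,
\[
\srank(\HD^n_{\ge k})\ge\binom{k+1}{\lfloor(k+1)/2\rfloor}
\qquad\text{and}\qquad
\srank(\HD^n_{=k})\ge\binom{k}{\lfloor k/2\rfloor}.
\]
Both bounds are $\Omega(2^k/\sqrt{k})$.
\end{coro}

\begin{proof}
Combine Theorem~\ref{thm:lower} with Proposition~\ref{prop:compare}, taking $a$ and $b$ as nearly equal as possible. The second bound is trivial when $k=1$.
\end{proof}

\begin{coro}\label{cor:margin}
For every $k\ge1$ there is a total Boolean matrix with margin at least $1/(2k+1)$ and sign-rank at least $\binom{2k}{k}$.
\end{coro}

\begin{proof}
Take $\DISJ^n_{k,k}$ with $n$ large. Let $\mathbf{1}_X$ denote the indicator vector of $X$. The vectors $(\mathbf{1}_X,1/\sqrt2)$ and $(-\mathbf{1}_Y,1/\sqrt2)$ have squared length $k+\frac12$ and inner product $\frac12-|X\cap Y|$, which gives the margin. Theorem~\ref{thm:lower} gives the sign-rank.
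\end{proof}

\section{Open Questions}\label{sec:open}

The base of the exponential in the sign-rank of $k$-Hamming distance lies between $2$ and $3$. By Theorem~\ref{thm:disj}, the disjointness submatrices that we use cannot raise the lower bound by more than a factor of two. For disjointness itself we conjecture that the upper bound $2\binom{a+b}{a}-1$ is exact for large $n$.

Our proof uses Ramsey's theorem, so the resulting $n_0$ is very large. Some rapid growth is unavoidable. Random projection gives $\srank(\DISJ^n_{k,k})=O(k^3\log n)$, so for $a=b=k$ the threshold $n_0$ must be at least doubly exponential in $k$. It would be interesting to know whether a doubly exponential universe is enough.

\begin{thebibliography}{99}

\bibitem{Berlekamp68}
E.~R. Berlekamp.
\newblock \emph{Algebraic Coding Theory}.
\newblock McGraw-Hill, 1968.

\bibitem{BM14}
B.~Bukh and J.~Matou\v{s}ek.
\newblock Erd\H{o}s--Szekeres-type statements: Ramsey function and decidability in dimension 1.
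\newblock \emph{Duke Mathematical Journal}, 163, 2014.

\bibitem{Forster02}
J.~Forster.
\newblock A linear lower bound on the unbounded error probabilistic communication complexity.
\newblock \emph{Journal of Computer and System Sciences}, 65, 2002.

\bibitem{GHIS25}
M.~G\"o\"os, N.~Harms, V.~Imbach, and D.~Sokolov.
\newblock Sign-rank of $k$-Hamming distance is constant.
\newblock In \emph{FOCS}, 2025.

\bibitem{HHPTZ22}
H.~Hatami, P.~Hatami, W.~Pires, R.~Tao, and R.~Zhao.
\newblock Lower bound methods for sign-rank and their limitations.
\newblock In \emph{APPROX/RANDOM}, 2022.

\bibitem{HHM23}
H.~Hatami, K.~Hosseini, and X.~Meng.
\newblock A Borsuk--Ulam lower bound for sign-rank and its applications.
\newblock In \emph{STOC}, 2023.

\bibitem{LMSS07}
N.~Linial, S.~Mendelson, G.~Schechtman, and A.~Shraibman.
\newblock Complexity measures of sign matrices.
\newblock \emph{Combinatorica}, 27, 2007.

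\bibitem{Lovasz77}
L.~Lov\'asz.
\newblock Flats in matroids and geometric graphs.
\newblock In \emph{Combinatorial Surveys (Proceedings of the Sixth British Combinatorial Conference)}. Academic Press, 1977.

\bibitem{MP21}
A.~Mazumdar and S.~Pal.
\newblock Support recovery in universal one-bit compressed sensing.
\newblock arXiv preprint, July 2021.

\bibitem{MTZ03}
Y.~Minsky, A.~Trachtenberg, and R.~Zippel.
\newblock Set reconciliation with nearly optimal communication complexity.
\newblock \emph{IEEE Transactions on Information Theory}, 49, 2003.

\bibitem{PS86}
R.~Paturi and J.~Simon.
\newblock Probabilistic communication complexity.
\newblock \emph{Journal of Computer and System Sciences}, 33, 1986.

\end{thebibliography}

\end{document}
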